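\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{setting}[thm]{Setting}
\newtheorem{exam}[thm]{Example}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\RR{\mathbb R}\def\PP{\mathbb P}
\def\bS{\mathbb S}\def\cA{\mathcal A}\def\cG{\mathcal G}\def\cO{\mathcal O}
\def\eps{\varepsilon}\def\Hom{\operatorname{Hom}}\def\age{\operatorname{age}}
\def\lf#1{\langle #1\rangle}

\begin{document}

\title{On the Volume of Monotone Symplectic Manifolds\\
with a Circle Action with Isolated Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the volume of a compact positive monotone symplectic manifold with a Hamiltonian circle action with isolated fixed points is bounded in terms of its dimension and Euler characteristic. In dimension eight, each Euler characteristic allows only finitely many complex cobordism classes.
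\end{abstract}

\section{Introduction}

The subject of this article is the boundedness problem for the symplectic counterparts of Fano manifolds. By a \emph{monotone manifold} we mean a compact connected symplectic manifold $(M,\omega)$ of dimension $2n>0$ with $[\omega]=c_1(M)$. Its \emph{volume} is $c_1^n[M]$. Koll\'ar, Miyaoka and Mori~\cite{KMM} bounded the volume of Fano manifolds in each dimension. For monotone manifolds there is no such bound: the constructions of Fine and Panov~\cite{FP} give arbitrarily large volume in every dimension $2n\ge12$; see~\cite{KSZ}.

One expects better behaviour if a torus acts in a Hamiltonian way with isolated fixed points. Konstantis, Sabatini and Zoller ask whether the Chern numbers, and in particular the volume, are then bounded~\cite[Questions (A) and (C)]{KSZ}. They give bounds in terms of $n$ and the Euler characteristic for GKM$_3$ actions, where any three weights at a fixed point are linearly independent. For circle actions, we mention the results of Tolman~\cite{To} and Jang--Tolman~\cite{JT} on the minimal number of fixed points in dimensions six and eight. Moreover, Godinho, Lindsay and Sabatini~\cite[Corollary~3.5]{GLS} obtain finitely many cobordism classes in dimension eight, provided that $b_2=1$, that $b_4$ is fixed and that the index is not one.

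Here we prove the volume bound in every dimension, with no condition on the rank of the torus or on the weights. Passing to a generic circle in the torus, it suffices to treat circle actions. Write $s_k=k!\,\mathrm{ch}_k(TM)$, so that $s_1=c_1$.

\begin{thm}\label{thm:main}
Fix $n$ and $\chi$. Consider the monotone manifolds $M$ of dimension $2n$ and Euler characteristic $\chi$ that admit a Hamiltonian circle action with isolated fixed points. Their volumes $c_1^n[M]$ take only finitely many values. The same holds for every Chern number $s_{k_1}\cdots s_{k_l}[M]$ with $k_1,\dots,k_l$ odd.
\end{thm}

\begin{coro}\label{cor:eight}
For $2n=8$, the manifolds of Theorem~\ref{thm:main} lie in finitely many complex cobordism classes.
\end{coro}

If $b_2=1$, then a Hamiltonian circle action with isolated fixed points forces monotonicity up to scaling. So the corollary removes the assumption on the index in~\cite[Corollary~3.5]{GLS}. We do not answer the questions of~\cite{KSZ} in full. Our bounds are not explicit, they depend on $\chi$ as do those of~\cite{KSZ}, and for $n\ge5$ we do not bound all Chern numbers.

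We briefly describe the method. Along a sequence of manifolds, the weights are specializations of fixed vectors in a lattice $\Lambda$, which takes over the role of the maximal extension of a GKM graph in~\cite{KSZ}. We show that the localization sums behave as if the torus with character lattice $\Lambda$ were acting. For this we filter the equivariant quantum cohomology by a real parameter. The filtration is an algebraic version of the action filtration of Floer theory; compare Givental's loop space picture~\cite{Gi1} and Ritter--\v Zivanovi\'c~\cite{RZ}. As in the work of Ginzburg and G\"urel on pseudo-rotations~\cite{GG}, we look at times at which all rotation numbers are almost integral. These produce invertible elements resembling Seidel's~\cite{Se}, and our main task is to compute their leading coordinates.

Section~\ref{sec:back} contains the background, including everything we use from Gromov--Witten theory. Section~\ref{sec:lead} determines the graded pieces of the filtration and Section~\ref{sec:near} constructs the invertible elements. Sections~\ref{sec:clus} and~\ref{sec:coord} compute their leading coordinates. In Section~\ref{sec:chern} we prove the results stated above.

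\section{Circle actions and quantum cohomology}\label{sec:back}

Cohomology has rational coefficients, and degrees are complex degrees.

\begin{setting}\label{set:M}
Let $T=S^1$ act on a monotone manifold $M$ in a Hamiltonian way with finite fixed point set $P$. Then $|P|=\chi(M)$. In expressions indexed by $p\in P$, the letter $w$ runs through the $n$ weights at $p$. Put $h_p=\sum w$. By monotonicity, $p\mapsto h_p$ is up to a nonzero factor the restriction of a moment map. It has a unique maximum $p_0$, which is the only fixed point without negative weights.

For $\theta\in\RR$, let $M^\theta$ be the fixed set of $e^{2\pi i\theta}$. With a variable $\eps$, put
\[
b_p^\theta=\sum\lfloor\theta w\rfloor,\quad
\age_p^\theta=\theta h_p-b_p^\theta,\quad
e_p^\theta=\prod_{\theta w\in\ZZ}w\eps,\quad
n_p^\theta=\prod_{\theta w\in\ZZ,\ w<0}w\eps,\quad
\ell_p^\theta=\deg n_p^\theta .
\]
For a component $Z$ of $M^\theta$, restriction to the fixed points identifies $H_T(Z)$ with a graded subring $H(Z)\subseteq\QQ[\eps]^{P\cap Z}$. Set $\cO=\QQ[[\eps]]$ and $\hat H(Z)=H(Z)\otimes_{\QQ[\eps]}\cO$.
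\end{setting}

\begin{rema}\label{rem:classical}
We use the following classical facts; see~\cite{AB,Ki}.
\begin{enumerate}
\item[(i)] $H(Z)$ has a $\QQ[\eps]$-basis of classes $\alpha_p$ of degree $\ell_p^\theta$, where $p\in P\cap Z$, with $\alpha_p(p)=n_p^\theta$ and $\alpha_p(q)=0$ for $q\ne p$ with $h_q\ge h_p$. The same applies to the reversed action.
\item[(ii)] A vector $\varphi\in\QQ((\eps))^{P\cap Z}$ lies in $\hat H(Z)$ if and only if $\sum\varphi_p\beta_p/e_p^\theta\in\cO$ for all $\beta\in H(Z)$.
\item[(iii)] $TM|_Z$ splits into eigenbundles of $e^{2\pi i\theta}$. Thus the multiset of the $\theta w$ modulo $\ZZ$ is constant along $P\cap Z$. So are $\age_p^\theta$ and $\theta h_p$ modulo $\ZZ$.
\end{enumerate}
If $w<0$ is a weight at $p$, then $h$ is not maximal at $p$ on its component of $M^{1/w}$. On that component, $w$ divides all differences of values of $h$. Hence
\begin{equation}\label{eq:div}
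|w|\le h_{p_0}-h_p .
\end{equation}
\end{rema}

We work with the equivariant genus zero Gromov--Witten invariants of compact symplectic manifolds and orbifolds~\cite{CR} and with virtual localization~\cite{CL,CR,CT}. The latter expresses an equivariant virtual integral as the sum of the virtual integrals over the fixed loci, the integrand being divided by the Euler class of the virtual normal bundle. This theory enters only via Propositions~\ref{prop:local} and~\ref{prop:infty}.

\begin{construction}
Let $u$ be the equivariant parameter and let $z,Q$ be variables of degree one. For $x\in H_T(M)$ and $p\in P$ put
\[
J(x)_p=x|_p+\sum_{d>0}Q^d\Bigl\langle x,\frac{[p]}{z-\psi}\Bigr\rangle_{0,2,d},
\]
where $[p]$ is the equivariant class of $p$ and $d$ is the first Chern number of the curve. Extend $J$ linearly to $H_T(M)[z,Q^{\pm1}]$. Then $J$ is injective and preserves degrees. Let $V$ be the degree zero part of $H_T(M)[z,Q^{\pm1}]$.

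A \emph{position} is a pair $(p,d)\in P\times\ZZ$, and its \emph{$\theta$-action} is $d-\theta h_p$. The \emph{coordinate} $f_{p,d}\in\QQ(y)$ of $f\in V$ is the coefficient of $Q^d$ in $J(f)_p$ at $(u,z)=(y,1)$. By localization, all its poles are rational. Finally, set
\[
e(w,k)=\frac{\prod_{c\le0}(wy+c)}{\prod_{c\le k}(wy+c)},
\qquad
E_p^\theta=\prod e(w,\lfloor\theta w\rfloor),
\]
where $c$ runs through the integers and common factors are cancelled.
\end{construction}

\begin{prop}\label{prop:local}
Let $f\in V$, let $\theta\in\QQ$ and put $\eps=y+\theta$. Let $Z$ be a component of $M^\theta$ and let $a\in\QQ$ satisfy $a+\theta h_p\in\ZZ$ on $P\cap Z$. Then
\[
\bigl(f_{p,a+\theta h_p}/E_p^\theta\bigr)_{p\in P\cap Z}\in\hat H(Z).
\]
\end{prop}

\begin{proof}
We carry out the localization computation for shift operators~\cite{BMO,Ir} with a fractional cocharacter; for symplectic orbifold Seidel spaces see also~\cite{TW}. It suffices to treat the coefficients $f_{p,d}$ of $J(x)$ for $x\in H_T(M)$. Write $\theta=k/m$ in lowest terms with $m\ge1$, and consider
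\[
X=(M\times S^3)/S^1,\qquad s\cdot(\mathsf p,v_0,v_1)=(s^{-k}\mathsf p,sv_0,s^mv_1).
\]
This is a symplectic reduction of $M\times\mathbb C^2$ at a large level, fibred over $\PP(1,m)$. The torus $T\times S^1$ acts via $\mathsf p$ and $v_1$. The fibre over $0=[1,0]$ is $M$, with weights $wu$ and normal weight $z$. The fibre over $\infty$ is $[M/\ZZ_m]$, with weights $w(u+\theta z)$ and normal weight $-z/m$.

Consider two-pointed stable maps to $X$ of degree one over the base and of vertical first Chern number $a$. At the first marking insert the push-forward of $x$ from the fibre over $0$. At the second insert $\beta\in H_T(M^\theta)$, viewed as a class on the twisted sector over $\infty$ met by the sections. For $m=1$, use the push-forward of $\beta$ instead. The resulting invariant is a polynomial in $u,z$.

A fixed stable map consists of the section defined by some $p\in P$ and of possibly empty trees in the fibres over $0$ and $\infty$. The section has normal bundle $\bigoplus\mathcal O_{\PP(1,m)}(-kw)$, of degree $-\theta h_p$. The weights on $H^0$ are the $wu+cz$ with $\theta w\le c\le0$. Those on $H^1$ are the $wu+cz$ with $0<c<\theta w$. So at $(u,z)=(y,1)$ the section contributes $1/(E_p^\theta e_p^\theta)$.

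The trees of degree $d$ over $0$ contribute $f_{p,d}$. The trees of degree $d'$ over $\infty$ contribute the value at $p$ of a class $\beta_{d'}$. We have $\beta_0=\beta$, because nonconstant curves have positive degree. For $d'>0$, the class $\beta_{d'}$ is a constant multiple of the virtual push-forward of $\mathrm{ev}^*\beta/(-1/m-\psi)$ under evaluation at the node, taken on the space of two-pointed stable maps to $[M/\ZZ_m]$. The equivariant parameter of this fibre is $\eps$. Expanding in $\psi$, we see that $\beta_{d'}\in\bigoplus_Z\hat H(Z)$. Altogether, with $\varphi_a=(f_{p,a+\theta h_p}/E_p^\theta)_p$, where entries with non-integral index are zero, we get
\[
\sum_{d'\ge0}\ \sum_{p\in P}\varphi_{a-d'}(p)\,\beta_{d'}(p)/e_p^\theta\in\cO .
\]
We have $\varphi_a=0$ for $a\ll0$. By induction on $a\in\frac1m\ZZ$, the terms with $d'>0$ lie in $\cO$. Now Remark~\ref{rem:classical}(ii) gives the assertion.
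\end{proof}

\begin{exam}
Let $T$ act on $\PP^2$ with weights $0,1,2$ and take $f=1$ and $\theta=1/2$. The line $Z$ joins $p_0$, with weights $1,2$, to the point $p_2$ with weights $-1,-2$. For $a=3/2$ the coordinates are $f_{p_0,3}=1/((y+1)(2y+1))$ and $f_{p_2,0}=1$. The vector of the proposition is $(1/(y+1),1/(2y^2))$. Its two entries agree at $y=-1/2$, as they must.
\end{exam}

Let $\cA$ be $H_T(M)$ with the small equivariant quantum product at $Q=1$. It is a commutative $\QQ[u]$-algebra, free of rank $|P|$. Setting $z=0$ and $Q=1$ gives a surjection $V\to\cA$, $f\mapsto\check f$. On $\QQ((u^{-1}))$, we write $\deg$ for the highest exponent of $u$. The next statement is due to Givental~\cite{Gi2}.

\begin{prop}\label{prop:infty}
There are $\QQ[u]$-algebra homomorphisms $\eta_p\colon\cA\to\QQ((u^{-1}))$, where $p\in P$, with the following property. If $f\in V$ and $f_{p,d'}=0$ for all $d'<d$, then $\kappa=\lim_{y\to\infty}y^df_{p,d}$ is finite and
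\[
\eta_p(\check f)=\kappa u^{-d}+\text{terms of lower degree}.
\]
\end{prop}

\begin{proof}
We recall the argument. Let $J^t$ be the version of $J$ with a formal bulk parameter $t\in H_T(M)$, and localize $J^t(1)_p$. If the last marking lies on a nonconstant component, then $\psi$ has nonzero weight and the contribution is regular at $z=0$. The other contributions are descendant integrals of a point, with these regular terms as insertions. By the genus zero theory of a point, $J^t(1)_p=e^{U_p/z}R_p$. Here $U_p$ is independent of $z$, the series $R_p$ is regular at $z=0$, and $(U_p,R_p)=(0,1)$ at $Q=t=0$. The equations $J^t(x)=z\partial_xJ^t(1)$ and $z\partial_{x'}J^t(x)=J^t(x'*x)$ show that
\[
e^{-U_p/z}J^t(x)_p\big|_{z=0}=R_p|_{z=0}\,\partial_xU_p
\]
and that $x\mapsto\partial_xU_p$ is a ring homomorphism. Set $t=0$, compare the lowest powers of $Q$, and put $Q=1$ using homogeneity.
\end{proof}

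\section{Leading terms}\label{sec:lead}

Let $F_\theta^a\subseteq V$ consist of the elements whose coordinates vanish at all positions of $\theta$-action less than $a$.

\begin{lemm}\label{lem:regular}
Let $f\in V$, $\theta\in\RR$ and $\theta'\in\QQ\setminus\{\theta\}$. Suppose that $f$ vanishes at all positions having the same $\theta'$-action as $(p,d)$ and smaller $\theta$-action. Then $f_{p,d}/E_p^\theta$ is regular at $y=-\theta'$.
\end{lemm}

\begin{proof}
Let $\theta'<\theta$. The class given by Proposition~\ref{prop:local} at $\theta'$ vanishes at all $q$ with $h_q>h_p$. So its value at $p$ has a zero of order at least $\ell_p^{\theta'}$. This is precisely the order of $E_p^\theta/E_p^{\theta'}$ at $-\theta'$. For $\theta'>\theta$ use the positive weights instead.
\end{proof}

Let $W_\theta^a$ be the direct sum of the spaces $H(Z)_{\le -a-\age^\theta(Z)}$ over the components $Z$ of $M^\theta$ for which this degree is an integer. For $f\in F_\theta^a$, the functions $f_{p,a+\theta h_p}/E_p^\theta$ are polynomials in $\eps=y+\theta$, by Proposition~\ref{prop:local} and Lemma~\ref{lem:regular}. Their degrees are at most $-a-\age_p^\theta$ by Proposition~\ref{prop:infty}. Thus they define an injection
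\begin{equation}\label{eq:gr}
F_\theta^a/F_\theta^{>a}\longrightarrow W_\theta^a .
\end{equation}

\begin{prop}\label{prop:gr}
The map~\eqref{eq:gr} is bijective for all $\theta,a\in\RR$.
\end{prop}

\begin{proof}
We have $W_\theta^a=0$ for $a>0$. So the defect
\[
\Delta(\theta,b)=\sum_{a\ge b}\dim W_\theta^a-\dim F_\theta^b
\]
is a nonnegative integer, nonincreasing in $b$. It vanishes for $\theta=0$, since $J(x)_p=x|_p+O(Q)$.

Let $b$ not be the $\theta$-action of a position. For $\theta'$ near $\theta$, the positions of action at least $b$ are the same for $\theta$ and $\theta'$. Remark~\ref{rem:classical}(i) gives
\[
\dim W_\theta^a=\sum_{d-\theta h_p=a}\max(0,\,b_p^\theta-\ell_p^\theta-d+1).
\]
For $\theta'$ slightly larger than $\theta$, we have $\ell_p^{\theta'}=0$ and $b_p^{\theta'}=b_p^\theta-\ell_p^\theta$. Hence $\Delta(\theta',b)=\Delta(\theta,b)$. For $\theta'$ slightly smaller, the basis for the reversed action gives the same conclusion.

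The set of actions is periodic, so one neighbourhood of $\theta$ serves for all numbers in $b+\ZZ$. Consequently, the set of $\theta$ with $\Delta(\theta,\cdot)=0$ is open and closed.
\end{proof}

\begin{coro}\label{cor:lift}
The image of $F_\theta^a$ in $\cA$ consists of all $x$ with $\deg\eta_p(x)\le-a-\theta h_p$ for every $p$.
\end{coro}

\begin{proof}
One inclusion is Proposition~\ref{prop:infty}. Given such an $x\neq0$, choose $f\in F_\theta^{a'}$ with $\check f=x$ and $a'$ maximal. Suppose $a'<a$. Then Proposition~\ref{prop:infty} shows that the image of $f$ in $W_\theta^{a'}$ lies in the subspace $W_\theta^{a'+1}$. So it is also the image of $zQ^{-1}f'$ for some $f'\in F_\theta^{a'+1}$. The element $f-zQ^{-1}f'$ contradicts maximality.
\end{proof}

\begin{lemm}\label{lem:unit}
Let $d_p$ be integers such that $\sum_{P'}d_p=0$ for every $P'\subseteq P$ with $\sum_{P'}h_p=0$. Let $0\ne x\in\cA$ satisfy $\deg\eta_p(x)\le-d_p$ for all $p$. Then equality holds for all $p$. Moreover, $x$ is a unit and is unique up to a scalar.
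\end{lemm}

\begin{proof}
For homogeneous $x'\in H_T(M)$, we have $\eta_p(x')=x'|_p$ up to terms of degree less than $\deg x'$. This has two consequences. First, an element with all $\deg\eta_p\le0$ is a scalar. Second, the $\eta_p$ identify $\cA\otimes\QQ((u^{-1}))$ with $\QQ((u^{-1}))^P$. Thus $\cA\otimes\QQ(u)$ is a product of fields, corresponding to the parts $P'$ of a partition of $P$. The norms $\prod_{P'}\eta_p(x')$ of any $x'\in\cA$ lie in $\QQ[u]$.

Apply Proposition~\ref{prop:gr} to $1\in W_{\pm1}^0$. We get elements with $\deg\eta_p=\mp h_p$ for all $p$. Their norms have nonnegative degree, so $\sum_{P'}h_p=0$ for each part $P'$.

Hence, on each field factor where $x$ is nonzero, the norm of $x$ is a nonzero constant and all our inequalities are equalities. Let $F$ be the characteristic polynomial of $x$ on the product of these factors. It has coefficients in $\QQ[u]$, and $F(0)\in\QQ^*$. So the idempotent $1-F(x)/F(0)$ of this product lies in $\cA$. It is a scalar, hence equals $1$, and $x$ is a unit. Finally, the quotient of two such elements has all $\deg\eta_p=0$.
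\end{proof}

\section{Near periods}\label{sec:near}

\begin{setting}\label{set:seq}
Consider a sequence $M_\nu$ as in Setting~\ref{set:M}, with fixed $n$ and fixed label set $P$. The weights define homomorphisms $\xi_\nu\colon\ZZ^{n|P|}\to\ZZ$. Pass to a diagonal subsequence on which each $\xi_\nu(v)$ is eventually zero, eventually positive or eventually negative, and all ratios of the nonzero ones converge in $[-\infty,\infty]$. Let $\Lambda$ be the quotient of $\ZZ^{n|P|}$ by the vectors that eventually map to zero. It is a totally ordered lattice.

From now on we suppress $\nu$. Limits refer to $\nu\to\infty$, and assertions are meant for all large $\nu$. We regard the weights $w$ and their sums $h_p$ as elements of $\Lambda$ and write $\bar v=\xi(v)$. So the integers of the previous sections are now $\bar w$ and $\bar h_p$. The growth rates define a chain of saturated sublattices
\[
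0=\Lambda_0\subsetneq\Lambda_1\subsetneq\dots\subsetneq\Lambda_s=\Lambda .
\]
The elements of $\Lambda_i\setminus\Lambda_{i-1}$ have \emph{scale} $i$. The ratio $\bar v/\bar v'$ tends to zero if $v$ has smaller scale than $v'$, and to a nonzero real number if the scales agree. For $0<i<s$, fix a sequence $L_i>0$ with $L_i\bar v\to0$ for $v\in\Lambda_i$ and $L_i|\bar v|\to\infty$ otherwise.

Let $\Phi\subseteq\Lambda$ consist of all $\pm w$ and all nonzero differences $h_p-h_q$. Fix a total order $\prec$ on $P$ such that $h_q>h_p$ implies $q\prec p$.
\end{setting}

\begin{rema}\label{rem:weyl}
By Weyl's criterion, the points $t\xi$ with $t\in[0,1]$ become equidistributed in $\Hom(\Lambda,\RR/\ZZ)$. Similarly, for fixed $0<\alpha<\beta$, the points $t\xi$ with $t\in[\alpha L_i,\beta L_i]$ become equidistributed in the subtorus $\Hom(\Lambda/\Lambda_i,\RR/\ZZ)$.
\end{rema}

A \emph{near period} is a sequence of pairs $(\tau,\lambda)\in\RR\times\Hom(\Lambda,\ZZ)$ such that $\rho=\tau\xi-\lambda$ converges and $0<\rho(v)<1/4$ for all positive $v\in\Phi$. For $\delta\in\Phi$ put
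\[
\theta_\delta=\lambda(\delta)/\bar\delta=\tau-\rho(\delta)/\bar\delta<\tau,
\qquad
r_\delta=\lambda-\theta_\delta\xi=(\tau-\theta_\delta)\xi-\rho .
\]
These depend only on the line $\QQ\delta$, on which $r_\delta$ vanishes. We call the near period \emph{generic} if $0<\lim\rho(v)<1/4$ for all positive $v\in\Phi$ and, for each $\delta\in\Phi$, say of scale $i$,
\[
\lim r_\delta(v)\notin\QQ\ \text{ for }v\in\Lambda_i\setminus\QQ\delta,
\qquad
|\lim r_\delta(v)|<1/4\ \text{ for }v\in\Lambda_i\cap\Phi .
\]
In this case $r_\delta(v)\to+\infty$ for positive $v\notin\Lambda_i$. In particular, distinct lines $\QQ\delta$ give distinct numbers $\theta_\delta$.

\begin{lemm}\label{lem:periods}
Generic near periods exist. For $0<i<s$, there is a near period $(t',\mu)$ with $t'\in[2L_i,4L_i]$, $\mu\in2\Hom(\Lambda/\Lambda_i,\ZZ)$ and $t'\xi-\mu\to0$.
\end{lemm}

\begin{proof}
The linear forms having the signs of $\xi$ on $\Phi$ form a nonempty open cone. Genericity holds if $\lim\rho$ is a small element of this cone outside countably many affine hyperplanes. By Remark~\ref{rem:weyl}, every such element occurs as a limit.

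Next choose $\xi'\in\Hom(\Lambda/\Lambda_i,\RR)$ with the signs of $\xi$ on $\Phi\setminus\Lambda_i$. This is possible since the order descends to $\Lambda/\Lambda_i$. By Remark~\ref{rem:weyl}, each multiple $\beta\xi'$ is a limit of points $t\xi$ modulo $\Hom(\Lambda,\ZZ)$ with $t\in[L_i,2L_i]$. Let $\beta>0$ tend to zero slowly, and double the resulting pair.
\end{proof}

\begin{construction}\label{con:c}
Let $(\tau,\lambda)$ be a near period. Put
\[
\lf w=\bar wy+\lambda(w),\qquad
G_p=\prod e(\bar w,\lambda(w)),\qquad
N_p=\prod_{w<0}\lf w .
\]
Then $E_p^\tau=G_pN_p$, and the position $(p,\lambda(h_p))$ has $\tau$-action $-\rho(h_p)$. Proposition~\ref{prop:gr} provides $f\in F_\tau^{-\rho(h_{p_0})}$ with $f_{p_0,\lambda(h_{p_0})}=G_{p_0}$. We have $f_{p,d}=0$ for $d<\lambda(h_p)$. Define
\[
c_p=f_{p,\lambda(h_p)}/G_p\in\QQ(y),\qquad C_p(\lambda)=\lim_{y\to\infty}c_p .
\]
A relation $\sum_{P'}\bar h_p=0$ holds already in $\Lambda$. So Lemma~\ref{lem:unit} applies to $x_\lambda=\check f$ with $d_p=\lambda(h_p)$. Thus $x_\lambda$ is a unit and all $C_p(\lambda)$ are nonzero. If the sum of two near periods is a near period, then uniqueness and $C_{p_0}=1$ give
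\begin{equation}\label{eq:mult}
C_p(\lambda+\lambda')=C_p(\lambda)C_p(\lambda').
\end{equation}
\end{construction}

Our aim is to show $c_p=1$ for generic near periods. We first study the conditions that Proposition~\ref{prop:local} imposes at $y=-\theta_\delta$.

\section{Clusters}\label{sec:clus}

\begin{setting}\label{set:cluster}
Fix a generic near period and $\delta\in\Phi$ of scale $i$. Write $\eps=y+\theta_\delta$, and write $\ell_p,n_p$ for $\ell_p^{\theta_\delta},n_p^{\theta_\delta}$. A \emph{cluster} is a set
\[
K=\{p\in P;\ h_p-h_{p'}\in\QQ\delta\},\qquad p'\in P.
\]
We fix one. Suppose that $p,q$ lie in the same component $Z$ of $M^{\theta_\delta}$. Then $r_\delta(h_p-h_q)\in\ZZ$. By genericity, $h_p-h_q$ lies in $\QQ\delta$ or outside $\Lambda_i$. In particular, $K\cap Z$ is an interval of $P\cap Z$.

A \emph{class} is the residue of some $\pm w$ modulo $\Lambda\cap\QQ\delta$. It is \emph{big} if it lies outside $\Lambda_i$, and \emph{small} if it is nonzero and not big. We use these words also for weights. A big class has a well-defined sign. For a nonzero class $v$ and $m\ge0$, define $\pi_{v,m}\in\QQ^K$ by
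\[
\pi_{v,m}(p)=\sum_{w\equiv v}\bar w^m-\sum_{w\equiv-v}(-\bar w)^m .
\]
\end{setting}

\begin{construction}\label{con:G}
For each component $Z$ meeting $K$, take an element of $\hat H(Z)$ vanishing at all fixed points preceding $K\cap Z$. Let $\varphi_p$, $p\in K$, be the values of these elements. The vectors $(\varphi_p/n_p)$ so obtained form an $\cO$-lattice $\cG\subseteq\QQ((\eps))^K$. By Remark~\ref{rem:classical}(i), it is spanned by the columns of a unipotent lower triangular matrix.

Column operations turn any such matrix into a \emph{reduced} one, with off-diagonal entries in $\eps^{-1}\QQ[\eps^{-1}]$. The reduced matrix depends only on the lattice. By homogeneity, the reduced matrix $A$ of $\cG$ has entries
\[
A_{pq}=a_{pq}\eps^{\ell_q-\ell_p},\qquad a_{pq}\in\QQ .
\]
We call $q\prec p$ a \emph{link} if $a_{pq}\ne0$. Then $p,q$ lie in the same component and $\ell_p>\ell_q$.

Let $R\subseteq\cO^K$ be the ring of diagonal matrices preserving $\cG$. It is graded: $R=\prod R_m\eps^m$ with $R_m\subseteq\QQ^K$, and $R_m=\QQ^K$ for $m\ge n$. It contains the restrictions of all equivariant classes on $M^{\theta_\delta}$.
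\end{construction}

\begin{prop}\label{prop:ring}
We have $\pi_{v,m}\in R_m$ for all nonzero classes $v$ and all $m\ge0$.
\end{prop}

The work lies in the big classes, so assume $i<s$ for the next three lemmas and write $L=L_i$. Let $\zeta_0$ be the limit of $\theta_\delta\xi$ in $\Hom(\Lambda,\RR/\ZZ)$; it exists on a subsequence. Passing to subsequences is harmless, since it suffices to exclude that the proposition fails along one. Put
\[
\bS=\zeta_0+\Hom(\Lambda/\Lambda_i,\RR/\ZZ),\qquad
\bS^\circ=\{\zeta\in\bS;\ \zeta(v)\ne0\text{ for all }v\in\Phi\setminus\QQ\delta\}.
\]
The points of $\bS$ vanish on $\Lambda\cap\QQ\delta$ and are irrational on $\Lambda_i\setminus\QQ\delta$. So $\bS^\circ$ has full measure in $\bS$.

Call a positive sequence $t=O(L)$ \emph{good} if $(\theta_\delta+t)\bar v$ stays bounded away from $\ZZ$ for all $v\in\Phi\setminus\QQ\delta$. Each point of $\bS^\circ$ is the limit of $(\theta_\delta+t)\xi$ for a good $t\in[L,2L]$. For a positive big class $v$, represented in $\Phi$, put
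\[
H_m(v,t)=\sum r^{-m},\qquad\text{summed over }r\in\ZZ-\theta_\delta\bar v\text{ with }0<r<t\bar v .
\]
For good $t$ this does not depend on the representative.

\begin{lemm}\label{lem:jump}
Let $\omega_v$ be sequences of vectors, indexed by the positive big classes, and fix $m\ge0$. If $\sum H_m(v,t)\omega_v=0$ for every good $t$, then all $\omega_v$ vanish.
\end{lemm}

\begin{proof}
Otherwise we may assume that the set $I$ of classes with $\omega_v\ne0$ is nonempty and independent of $\nu$. Choose $v\in I$ of maximal scale, and maximal on its ray. Write $v=lv_0$ with $l>0$ and $v_0$ primitive in $\Lambda/(\Lambda\cap\QQ\delta)$. Choose $\zeta\in\bS$ generic subject to $\zeta(v_0)=1/l$.

Then $\zeta(v')\ne0$ for $v'\in\Phi$ outside $\QQ v+\QQ\delta$. Indeed, outside $\QQ v+\QQ\Lambda_i$ this holds by the generic choice, and inside it holds by irrationality on $\Lambda_i\setminus\QQ\delta$. Also $\zeta(l'v_0)\ne0$ for $0<l'<l$. So $v$ is the only class of $I$ killed by $\zeta$.

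Choose $t_0\in[L,2L]$ with $(\theta_\delta+t_0)\xi\to\zeta$, and a small $\beta>0$. On the interval $|t-t_0|\le2\beta/\bar v$, the function $H_m(v,t)$ jumps exactly once, at distance $o(1/\bar v)$ from $t_0$. The functions of the other classes of $I$ are constant there.

Both parts of $\beta/\bar v\le|t-t_0|\le2\beta/\bar v$ contain good sequences. To see this, let $v'\in\Phi\setminus\QQ\delta$. If $v'$ has smaller scale than $v$, then $(\theta_\delta+t)\bar v'$ stays near $\zeta(v')\ne0$. Otherwise it sweeps linearly through an interval of length bounded below, and so is close to $\ZZ$ only for a small proportion of times. Subtracting the relations for two such good sequences gives $\omega_v=0$, a contradiction.
\end{proof}

For $\theta=\theta_\delta+t$ with $t>0$ and no $\theta\bar w$ integral, consider the units of $\cO$
\begin{equation}\label{eq:g}
g_p=\frac{E_p^{\theta_\delta}n_p}{E_p^\theta}
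=\frac{\prod_{w>0}\prod_{\theta_\delta\bar w<c<\theta\bar w}(\bar wy+c)}
{\prod_{w<0}\prod_{\theta\bar w<c<\theta_\delta\bar w}(\bar wy+c)},\qquad p\in K.
\end{equation}
Let $S_p(t)$ be the degree of the rational function $g_p$, and set
\begin{equation}\label{eq:k}
k_p=\theta_\delta\bar h_p-b_p^\theta=\age_p^{\theta_\delta}+\ell_p-S_p(t).
\end{equation}
For good $t$ only big weights contribute to~\eqref{eq:g}. Summing over the positive big classes, we then have
\begin{equation}\label{eq:log}
S=\sum_vH_0(v,t)\pi_{v,0},\qquad
\log\frac g{g(0)}=-\sum_{m\ge1}\frac{(-\eps)^m}m\sum_vH_m(v,t)\pi_{v,m},
\end{equation}
where $g(0)$ denotes the value at $\eps=0$.

\begin{lemm}\label{lem:degree}
For good $t$, let $A(t)$ be the reduced matrix of $g\cG$.
\begin{enumerate}
\item[(i)] All exponents of $\eps$ in $A(t)_{pq}$ are at most $k_q-k_p$.
\item[(ii)] Let $Y(t)_{pq}$ be the coefficient of $\eps^{k_q-k_p}$ in $A(t)_{pq}$, and let $(t',\mu)$ be as in Lemma~\ref{lem:periods}. Then $Y(t+t')_{pq}=Y(t)_{pq}\,C_p(\mu)/C_q(\mu)$.
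\end{enumerate}
\end{lemm}

\begin{proof}
The numbers $k_p$, $p\in K$, are congruent modulo $\ZZ$. For $k$ in their residue class put $d_p=\theta_\delta\bar h_p-k$. The $\theta$-actions of the positions $(p,d_p)$, $p\in K$, differ by $o(1)$. Since $t$ is good, the actions of all other positions stay away from them. Let $a$ be the least of these actions, and put
\[
B_k=\{(f_{p,d_p}/E_p^\theta)_{p\in K};\ f\in F_\theta^a\}.
\]
The positions $(p,d_p)$ share their $\theta_\delta$-action, so $B_k\subseteq g\cG$ by Proposition~\ref{prop:local}. Two of them with different values of $h$ share their $\theta'$-action for no other $\theta'$. By Lemma~\ref{lem:regular} and Proposition~\ref{prop:infty}, the $p$-th entry of a vector of $B_k$ is therefore a Laurent polynomial in $\eps$ with exponents at most $k-k_p$.

Consider the space of all vectors of $g\cG$ with this last property. The first nonzero entry of such a vector is a polynomial. So the space has dimension at most $\sum\max(0,k-k_p+1)$. By Proposition~\ref{prop:gr}, this number is $\dim B_k$. Hence the space equals $B_k$, and every polynomial of admissible degree occurs as a first nonzero entry. Taking $k=k_q$ for each $q$, we obtain a unipotent basis matrix of $g\cG$ satisfying the bounds of (i). Reduction preserves these bounds, which proves (i).

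The vectors $\eps^lA(t)_{\bullet q}$ with $0\le l\le k-k_q$ form a basis of $B_k$. Let $\Omega_k(t)\subseteq\QQ^K$ be the image of $B_k$ under taking the coefficient of $\eps^{k-k_p}$ in the $p$-th entry. It is spanned by the columns $Y(t)_{\bullet q}$ with $k_q\le k$. As $A(t)$ is reduced, $Y(t)_{\bullet q}$ is the only vector of $\Omega_{k_q}(t)$ with entry $1$ at $q$ and entry $0$ at all other $p$ with $k_p\le k_q$.

By Proposition~\ref{prop:infty}, the $p$-th entry of the vector in $\Omega_k(t)$ given by $f$ is the coefficient of $u^{-d_p}$ in $\eta_p(\check f)$, multiplied by $\prod\bar w^{\lfloor\theta\bar w\rfloor}$. Passing from $t$ to $t+t'$ adds $\mu(w)$ to $\lfloor\theta\bar w\rfloor$. If we also replace each position $(p,d)$ by $(p,d+\mu(h_p))$, then all actions change by $o(1)$. Moreover, $\mu(h_p)$ has a constant value $\mu_K$ on $K$.

By Corollary~\ref{cor:lift}, multiplication by the unit $x_\mu$ thus maps the set of the $\check f$ for $(t,k)$ bijectively to that for $(t+t',k-\mu_K)$. We conclude that $\Omega_{k-\mu_K}(t+t')=\operatorname{diag}(C_p(\mu))\,\Omega_k(t)$. Since all $k_p$ drop by $\mu_K$, this proves (ii).
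\end{proof}

The \emph{type} of $p\in K$ is the family of numbers $\pi_{v,0}(p)$, where $v$ runs through the big classes.

\begin{lemm}\label{lem:type}
The two points of a link have the same type.
\end{lemm}

\begin{proof}
Otherwise choose a link $q\prec p$ between different types with minimal interval $[q,p]\subseteq K$. We may assume that it is independent of $\nu$. Put $D(t)=S_p(t)-S_q(t)$.

On $[q,p]$, the matrix $A$ is block diagonal with respect to types, except for its corner entry. Reducing $gAg^{-1}$ block by block, we see that $A(t)_{pq}$ is the polar part of $a_{pq}\eps^{\ell_q-\ell_p}g_p/g_q$. By~\eqref{eq:k}, we have $k_q-k_p=\ell_q-\ell_p+D(t)$. Hence Lemma~\ref{lem:degree}(i) gives, for good $t$,
\begin{equation}\label{eq:D}
D(t)\ge0,\qquad\text{and}\qquad Y(t)_{pq}=a_{pq}\,g_p(0)/g_q(0)\ \text{ if }D(t)=0 .
\end{equation}

We have $D(t)=\ell_p-\ell_q-\age_p^\theta+\age_q^\theta+o(1)$ for $t=O(L)$. So $D$ is bounded there. Moreover, there is a locally constant function $\mathsf D\colon\bS^\circ\to\ZZ$ with $D(t)=\mathsf D(\zeta)$ whenever $(\theta_\delta+t)\xi\to\zeta\in\bS^\circ$. By~\eqref{eq:D}, we have $\mathsf D\ge0$.

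We show that $\mathsf D$ has a zero. Let $\Lambda'=\ker\zeta_0$, so that $\Lambda'\cap\Lambda_i=\Lambda\cap\QQ\delta$. For one large $\nu$, lift the restriction of $\theta_\delta\xi$ modulo $\ZZ$ to a small homomorphism $\Lambda'\to\RR$. It vanishes on $\Lambda'\cap\Lambda_i$, so it extends to some $\zeta_1\in\Hom(\Lambda/\Lambda_i,\RR)$. With $\xi'$ as in the proof of Lemma~\ref{lem:periods}, consider
\[
\zeta=\zeta_0+\beta(\zeta_1+\beta\xi'),\qquad\beta>0\text{ small}.
\]
Let $Z$ be the component containing $p$ and $q$. On the big weights tangent to $Z$, the point $\zeta$ takes small values having the sign of the weight. Hence the tangent weights contribute $\ell_p+O(\beta)$ and $\ell_q+O(\beta)$ to the two ages. The normal weights at $p$ and $q$ can be paired such that $\theta_\delta\bar w$ agrees modulo $\ZZ$. On a pair the values of $\zeta_0$ agree. If these are zero, then the values of $\zeta_1$ agree and are nonzero. So the normal weights contribute equally, up to $O(\beta)$. Thus the integer $\mathsf D$ vanishes at the points of $\bS^\circ$ near $\zeta$.

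Choose a good $t_1\in[L,2L]$ with $D(t_1)=0$. Put $t_2=t_1+t'$ and $t_3=t_1+2t'$. These are good, and $D$ vanishes at them too. By~\eqref{eq:D} and Lemma~\ref{lem:degree}(ii), the values of $\log|g_p(0)/g_q(0)|$ at $t_1,t_2,t_3$ form an arithmetic progression.

A factor of~\eqref{eq:g} that appears at time $t$ has absolute value $|\bar w|t$ at $\eps=0$. Each weight $w$ produces $|\mu(w)|$ factors in $[t_1,t_2]$ and equally many in $[t_2,t_3]$. So the terms $\log|\bar w|$ cancel, and $\int\log t\,dD(t)$ has the same value on both intervals. Integration by parts yields
\[
\int_{t_1}^{t_2}D(t)\frac{dt}t=\int_{t_2}^{t_3}D(t)\frac{dt}t .
\]
By Remark~\ref{rem:weyl}, the mean of $\mathsf D$ multiplied by $\log(t_2^2/t_1t_3)$ therefore tends to zero. But $t_2^2/t_1t_3=1+t'^2/t_1t_3\ge6/5$. So the mean is zero, and $\mathsf D=0$. Thus $D(t)=0$ for all good $t$. By~\eqref{eq:log} and Lemma~\ref{lem:jump}, the types of $p$ and $q$ agree, a contradiction.
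\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ring}]
We first treat the big classes, assuming $i<s$. Let $t$ be good and put $\tilde g=g/g(0)$. By Lemma~\ref{lem:type}, the matrix $A$ is block diagonal with respect to components and types. So is the reduced matrix $\tilde A=g(0)^{-1}A(t)g(0)$ of $\tilde g\cG$. Within a block, $k_q-k_p=\ell_q-\ell_p$. By Lemma~\ref{lem:degree}(i), the exponents in $\tilde A_{pq}$ are thus at most $\ell_q-\ell_p$.

On the other hand, the $(p,q)$-entry of $\tilde gA\tilde g^{-1}$ is congruent to $A_{pq}$ modulo $\eps^{\ell_q-\ell_p+1}\cO$, and reduction preserves these congruences. Hence $\tilde A=A$. This means $\tilde g\in R$, and so $\log\tilde g\in R$. Now~\eqref{eq:log} and Lemma~\ref{lem:jump}, applied in $\QQ^K/R_m$, give $\pi_{v,m}\in R_m$ for $m\ge1$. The vectors $\pi_{v,0}$ are constant on links, so they commute with $A$ and lie in $R_0$.

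Now let $i$ be arbitrary. The Chern characters of the eigenbundles on $M^{\theta_\delta}$ show that
\begin{equation}\label{eq:eigen}
\Bigl(\sum_{r_\delta(w)\equiv\alpha}\bar w^m\Bigr)_{p\in K}\in R_m
\qquad\text{for all }\alpha\in\RR/\ZZ .
\end{equation}
Combining $\alpha$ and $-\alpha$, the sum of the $\pi_{v,m}$ over all classes with $r_\delta(v)\equiv\alpha\ne0$ lies in $R_m$. By genericity, distinct small classes have distinct nonzero values of $r_\delta$ modulo $\ZZ$. Subtracting the big classes gives the assertion for the small ones.
\end{proof}

\begin{coro}\label{cor:cond}
Let $N_p^\delta$ be the product of the $\lf w$ over the small weights with $r_\delta(w)>0$ and the negative weights that are not small. Then
\[
(\sigma_pc_p/N_p^\delta)_{p\in K}\in\cG,
\qquad\text{where}\quad
\sigma_p=\prod_{w<0\ \mathrm{big}}(-1)^{\lceil-r_\delta(w)\rceil}.
\]
\end{coro}

\begin{proof}
Take $\theta=\tau$ in~\eqref{eq:g}. Proposition~\ref{prop:local}, applied to the element $f$ of Construction~\ref{con:c}, gives $(c_p/N_p)\in g\cG$. The small weights contribute the factor $N_p^\delta/N_p$ to $g_p$. The big ones contribute $\sigma_p$ and, for each positive big class $v$ and each $r\in r_\delta(v)+\ZZ$ with $0<r\le r_\delta(v)$, the factor
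\[
\frac{\prod_{w\equiv v}(r+\bar w\eps)}{\prod_{w\equiv-v}(r-\bar w\eps)}
=r^{\pi_{v,0}}\exp\Bigl(-\sum_{m\ge1}\frac{(-\eps)^m}{mr^m}\pi_{v,m}\Bigr).
\]
This is a unit of $R$ by Proposition~\ref{prop:ring}.
\end{proof}

\section{The leading coordinates of a near period}\label{sec:coord}

\begin{prop}\label{prop:one}
For every $p\in P$ the following holds.
\begin{enumerate}
\item[(i)] We have $c_p=1$ for every generic near period.
\item[(ii)] If $p\ne p_0$, then $p$ has a negative weight of the same scale as $h_{p_0}-h_p$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction along $\prec$, the case $p=p_0$ being clear. Let $i+1$ be the scale of $h_{p_0}-h_p$, and let $l\ge1$ be the number of negative weights at $p$. By~\eqref{eq:div}, all negative weights at points $q\preceq p$ lie in $\Lambda_{i+1}$. Consider
\[
\varphi=(c_p-1)/N_p=\frac{C_p(\lambda)-1}{\prod_{w<0}\bar w}\,y^{-l}+O(y^{-l-1}).
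\]
The only nonzero coordinates of $f$ with smaller $\tau$-action than $(p,\lambda(h_p))$ sit at positions $(q,\lambda(h_q))$ with $q\prec p$. So, by Lemma~\ref{lem:regular}, all poles of $\varphi$ have the form $-\theta_\delta$ with $\delta\in\Phi\cap\Lambda_{i+1}$.

For such a $\delta$, let $K$ be the cluster of $p$. By Corollary~\ref{cor:cond} and the induction hypothesis, the polar part $\varphi_\delta$ of $\varphi$ at $-\theta_\delta$ is the polar part of
\begin{equation}\label{eq:polar}
-\frac{N_p^\delta}{N_p}\sum_{q\in K,\ q\preceq p}\sigma_p\sigma_q\frac{(A^{-1})_{pq}}{N_q^\delta}.
\end{equation}
Here $N_p^\delta/N_p$ is a unit of $\cO$, the entry $(A^{-1})_{pq}$ is a scalar multiple of $\eps^{\ell_q-\ell_p}$, and $N_q^\delta$ vanishes to order at most $\ell_q$. So the pole order is at most $\ell_p\le l$.

\emph{Step 1: $\varphi_\delta=0$ if $\delta$ has scale $i+1$.}
Let $Z$ be the component of $M^{\theta_\delta}$ through $p$, and put $K'=\{q\in P\cap Z;\ q\preceq p\}$. The differences of $h$ on $K'$ lie in $\Lambda_{i+1}$, so $K'\subseteq K$. Let $\cG'$ be the projection of $\cG$ to $K'$, and let $R'$ be the ring of diagonal matrices preserving it. The class $1\in H(Z)$ shows that $(1/n_q)\in\cG'$.

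On $K'$ there are no big negative weights. Hence $\sigma_q=1$ there, and Proposition~\ref{prop:ring} says that the vectors $\sum_{w\equiv v}(\bar w\eps)^m$ lie in $R'$ for all big $v$. By~\eqref{eq:eigen}, the same holds for all small $v$. It follows that
\[
N_q^\delta/n_q=\prod_{v\text{ small},\ r_\delta(v)>0}\ \prod_{w\equiv v}(r_\delta(v)+\bar w\eps)
\]
defines a unit of $R'$. So $(1/N_q^\delta)\in\cG'$, and~\eqref{eq:polar} is regular.

If $i=0$, then $\varphi$ has no poles, hence vanishes, and (ii) is clear. Let $i>0$.

\emph{Step 2: varying the near period.}
Take $(t',\mu)$ from Lemma~\ref{lem:periods} for this $i$. For $m=0,\dots,m_0$, where $m_0$ is large in terms of $n$ and $|P|$, the pair $(\tau+mt',\lambda+m\mu)$ is a generic near period. Step~1 applies to each of these pairs. So $\varphi=\sum\varphi_\delta$, the sum running over the lines spanned by elements $\delta\in\Phi\cap\Lambda_i$.

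For these $\delta$, the data $\theta_\delta$, $K$, $A$ and $N_p^\delta/N_p$ do not depend on $m$, since $\mu$ vanishes on $\Lambda_i$. Neither do the signs $\sigma_q$, since $\mu$ is even. Thus $m$ enters~\eqref{eq:polar} only via the factors
\[
\bar w\eps+r_\delta(w)+m\mu(w),\qquad w<0,\quad w\notin\Lambda_i,
\]
of the $N_q^\delta$. Hence the coefficient of $y^{-k}$ in the expansion of $\varphi_\delta$ at infinity is a rational function $B_{\delta,k}(m)$, of degree bounded in terms of $n$ and $|P|$. Its poles are among the numbers
\[
-r_\delta(w)/\mu(w)=-(1+o(1))(\tau-\theta_\delta)/t' .
\]
For different lines spanned by $\delta,\delta'$, the ratio
\[
(\tau-\theta_\delta)/(\tau-\theta_{\delta'})=1+r_\delta(\delta')/\rho(\delta')
\]
stays away from $1$. So the functions $B_{\delta,k}$ of different lines have no common pole. By (ii) for the earlier points, the terms of~\eqref{eq:polar} with $q\prec p$ contribute functions that vanish at $m=\infty$.

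\emph{Step 3: conclusion.}
We use the following observation. Let $B$ be a rational function of bounded degree, finite at infinity, with $B(m)=C\kappa^m\ne0$ for $m=0,\dots,m_0$. Then $B(m+1)=\kappa B(m)$ holds identically. So $B$ has no poles and is constant.

Suppose that (ii) fails for $p$. Then $1/N_p$ has no pole belonging to a line of scale $i+1$. So $c_p/N_p$ is the sum of the polar parts contributed by the terms $q\prec p$ in Step~2. Comparing coefficients of $y^{-l}$ and using~\eqref{eq:mult}, we see that $C_p(\lambda)C_p(\mu)^m$ is given by a rational function vanishing at infinity. This contradicts the observation. Thus (ii) holds, and all $B_{\delta,k}$ vanish at infinity.

The expansion of $\varphi$ now gives, for $m=0,\dots,m_0$,
\[
\sum_\delta B_{\delta,k}(m)=0\quad(k<l),\qquad
1+\Bigl(\prod_{w<0}\bar w\Bigr)\sum_\delta B_{\delta,l}(m)=C_p(\lambda)C_p(\mu)^m .
\]
With the observation, $\sum_\delta B_{\delta,k}=0$ holds identically for all $k\le l$. The summands have no common poles and vanish at infinity, so each of them is zero. Hence $\varphi_\delta=O(y^{-l-1})$. As $\varphi_\delta$ has a single pole, of order at most $l$, it vanishes. Thus $\varphi=0$, which is~(i).
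\end{proof}

\section{Chern numbers}\label{sec:chern}

\begin{prop}\label{prop:const}
Let $(\tau,\lambda)$ be a generic near period. Let $\gamma$ be a product of odd power sums in $n$ variables, of total degree $n$. Then the rational function
\[
\Psi(y)=\sum_{p\in P}\frac{\gamma(\lf w;\ w\text{ a weight at }p)}{\prod\lf w}
\]
is constant, and equal to the Chern number $\gamma[M]$.
\end{prop}

\begin{proof}
By the localization formula, $\Psi(y)\to\gamma[M]$ as $y\to\infty$. So it suffices to show that, in Setting~\ref{set:cluster}, the sum over $K\cap Z$ is regular at $\eps=0$ for each cluster $K$ and each component $Z$ of $M^{\theta_\delta}$.

We claim that the numerators define an element of $R$. We have $\lf w=r_\delta(w)+\bar w\eps$. For odd $k$, a pair $\pm v$ of nonzero classes contributes
\[
\sum_m\binom km r_\delta(v)^{k-m}\pi_{v,m}\eps^m\in R
\]
to $\sum\lf w^k$. The zero class contributes $\eps^k$ times the vector~\eqref{eq:eigen} for $\alpha=0$ and $m=k$, minus terms $\pi_{v,k}\eps^k$ with $v$ big. This proves the claim.

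By Propositions~\ref{prop:local} and~\ref{prop:one}, the vector $(G_p/E_p^{\theta_\delta})_{K\cap Z}$ is the restriction of an element of $\hat H(Z)$ vanishing at the fixed points before $K\cap Z$. By the claim, the same holds after multiplication by the numerators.

Now consider the reversed action. Its weights are the $-w\in\Lambda$, and $(\tau,\lambda)$ is again a generic near period. Marking its data by primes, $(G'_p/E_p'^{\,\theta_\delta})_{K\cap Z}$ is the restriction of an element of $\hat H(Z)$ vanishing at the fixed points after $K\cap Z$. The identities
\[
e(\bar w,k)e(-\bar w,-k)=\frac{(-1)^k\bar wy}{\bar wy+k},\qquad
e(\bar w,k)e(-\bar w,-k-1)=(-1)^{k+1}\bar wy
\]
give
\[
\frac{G_pG'_p}{E_p^{\theta_\delta}E_p'^{\,\theta_\delta}}
=(-1)^{\lambda(h_p)-b_p^{\theta_\delta}+\operatorname{codim}_{\mathbb C}Z}\,
\frac{e_p^{\theta_\delta}}{\prod\lf w}.
\]
The sign is constant on $K\cap Z$, because $\lambda(h_p)-b_p^{\theta_\delta}=r_\delta(h_p)+\age_p^{\theta_\delta}$. The product of our two elements of $\hat H(Z)$ vanishes at all fixed points outside $K\cap Z$. Its integral over $Z$ lies in $\cO$ and is, up to sign, the sum in question.
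\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The numbers $\gamma[M]$ are integers. If they take infinitely many values, then there is a sequence as in Setting~\ref{set:seq} with $|\gamma[M_\nu]|\to\infty$. Choose a generic near period. At $y=-\tau$ we have $\lf w=-\rho(w)$. So Proposition~\ref{prop:const} yields
\[
\gamma[M_\nu]=\sum_{p\in P}\frac{\gamma(\rho(w);\ w\text{ a weight at }p)}{\prod\rho(w)}.
\]
Each $\rho(w)$ has a finite nonzero limit. Hence the right-hand side converges, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eight}]
We have $c_4[M]=\chi$. The number $c_1c_3[M]$ is determined by the Betti numbers~\cite{GS}, and these sum to $\chi$. Theorem~\ref{thm:main} bounds $c_1^4$ and $s_1s_3=c_1^4-3c_1^2c_2+3c_1c_3$, and hence $c_1^2c_2$. The Todd genus is one, which means
\[
(-c_1^4+4c_1^2c_2+3c_2^2+c_1c_3-c_4)[M]=720 .
\]
So $c_2^2$ is bounded as well. By the theorem of Milnor and Novikov, the Chern numbers determine the complex cobordism class.
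\end{proof}

\end{document}
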